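\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\uloc}{{\operatorname{uloc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{Global existence for mean-field vortex evolutions\\ with arbitrary measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We construct global solutions of the mean-field equations for Ginzburg--Landau vortices with pinning and forcing, starting from an arbitrary probability measure as vorticity. The initial energy may be infinite, so that point vortices are allowed. The result covers the non-degenerate compressible model in the parabolic, mixed-flow and conservative regimes, and the incompressible model in all dissipative regimes. In the dissipative cases the vorticity is bounded by $C/t$ for small times, which is optimal. The main tool is an interaction Morawetz estimate for nonnegative vorticity. We also solve the degenerate mixed-flow model globally, in an integrated form.

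\section{Introduction}

\subsection{General overview}

Let $\alpha\ge0$ and $\beta\in\R$. We identify $\R^2$ with $\mathbb C$ and set $z:=-\alpha+i\beta$, so that $zF=-\alpha F+\beta F^\bot$. Given a pinning weight $a=e^h$ and a forcing field $\Psi$, we consider the incompressible model
\begin{equation}\label{inc}
\partial_tv=\nabla P+\omega\,z(\Psi+v),\qquad\Div(av)=0,
\end{equation}
and, for $0\le\lambda<\infty$, the compressible model
\begin{equation}\label{com}
\partial_tv=\lambda\nabla(a^{-1}\Div(av))+\omega\,z(\Psi+v),
\end{equation}
both on $\R^+\times\R^2$, with $\omega:=\curl v\ge0$. The unknown $v$ is the supercurrent density in a type-II superconductor, and $\omega$ is the density of vortices. These equations arise as mean-field limits of Ginzburg--Landau dynamics in the work of Serfaty~\cite{S} and of Duerinckx and Serfaty~\cite{DS}. The flow is called parabolic if $\beta=0$, conservative if $\alpha=0$, and mixed otherwise.

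A probability measure $\omega^\circ$ generates a field in $L^{2,\infty}$, and in general nothing better. This space is invariant under the scaling of~\eqref{com}. Our aim is an existence theory at that level, with no smallness condition.

\subsection{Relation to previous works}

For~\eqref{inc} with $\beta=0$ and $h=\Psi=0$, measure data were treated by Lin and Zhang~\cite{LZ} and by Serfaty and V\'azquez~\cite{SV}. The general models were studied by Duerinckx~\cite{D}, whose Theorem~1 is our starting point. It assumes finite energy: $v^\circ\in\bar v^\circ+L^2$ for a Lipschitz reference field $\bar v^\circ$. This excludes atoms. Under this assumption it gives global solutions
\begin{itemize}
\item for~\eqref{com} with $\lambda,\alpha>0$, provided that $\beta=0$ and $\Div(av^\circ)\in L^2$;
\item for~\eqref{inc} with $\alpha>0$, provided that $\beta=0$ or that $h$ is constant;
\item for~\eqref{inc} in the other cases, provided that $\omega^\circ\in L^q$ for some $q>1$.
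\end{itemize}
For~\eqref{com} with $\beta\ne0$, only local existence for smooth data is obtained there when $\lambda>0$, and existence is left open when $\lambda=0$; see also~\cite{DS}. We know of no later paper that treats these cases.

For $\alpha=0$ and $h=\Psi=0$, equation~\eqref{inc} is the Euler equation. Nonnegative vortex sheets are then covered by Delort's theorem~\cite{De}, and signed ones by the recent preprints~\cite{Li,DW}. Delort's argument passes to the limit despite possible concentration of energy. For~\eqref{com} we show instead that there is no concentration in space-time, even when $\alpha=0$.

\subsection{Notions of weak solutions}

We write $\theta:=\Div v$, $\zeta:=\Div(av)$ and $b:=\nabla h$, so that $a^{-1}\zeta=\theta+b\cdot v$. Both models imply
\begin{equation}\label{vort}
\partial_t\omega+\Div(\omega u)=0,\qquad u:=(z(\Psi+v))^\bot,\qquad\Div u=\alpha(\omega+\curl\Psi)-\beta(\theta+\Div\Psi).
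\end{equation}
For $v\in H^1_\loc$ we have the Delort type identity
\begin{equation}\label{delort}
\omega v^\bot=\Div S_v-\theta v,\qquad S_v:=v\otimes v-\tfrac12|v|^2\operatorname{Id}.
\end{equation}
The following notions are those of~\cite[Definition~1.1]{D}, with local integrability in place of the global energy conditions.

\begin{defin}\label{def}
Let $v\in L^2_\loc(\R^+\times\R^2)$, where $\R^+=[0,\infty)$. Assume that $t\mapsto v^t$ is continuous in the sense of distributions, that $v^0=v^\circ$, and that $\omega^t\in\Pc(\R^2)$ for all $t\ge0$. We call $v$
\begin{enumerate}[(a)]
\item a \emph{weak solution of~\eqref{com}} if $\omega,\theta,\omega v\in L^1_\loc(\R^+\times\R^2)$ and~\eqref{com} holds in distributions;
\item a \emph{weak solution of~\eqref{inc}} if $\omega,\omega v\in L^1_\loc(\R^+\times\R^2)$, $\Div(av)=0$, and~\eqref{vort} holds in distributions;
\item a \emph{very weak solution of~\eqref{com}} if $\theta,\theta v\in L^1_\loc(\R^+\times\R^2)$ and~\eqref{com} holds in distributions, the product $\omega v$ being defined by~\eqref{delort}.
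\end{enumerate}
\end{defin}

\subsection{Statement of the main results}

Our space of data is $\Y:=L^{2,\infty}(\R^2)+L^\infty(\R^2)$.

\begin{theor}[Global existence]\label{main}
Let $h,\Psi\in W^{1,\infty}(\R^2)$, and let $v^\circ\in\Y$ with $\omega^\circ:=\curl v^\circ\in\Pc(\R^2)$.
\begin{enumerate}[(i)]
\item \emph{Dissipative compressible case ($\lambda>0$, $\alpha>0$, $\beta\in\R$).} Equation~\eqref{com} has a global weak solution with initial data $v^\circ$, such that
\begin{equation}\label{smooth}
\|\omega^t\|_{L^\infty}+\|\theta^t\|_{L^\infty}+\|v^t\|_{L^\infty}^2\le C_T\,t^{-1}\qquad\text{for }0<t\le T<\infty.
\end{equation}
\item \emph{Conservative compressible case ($\lambda>0$, $\alpha=0$, $\beta\ne0$).} Equation~\eqref{com} has a global very weak solution with initial data $v^\circ$. It belongs to $L^2_\loc((0,\infty);H^s_\loc)$ for all $s<\frac14$.
\item \emph{Dissipative incompressible case ($\alpha>0$, $\beta\in\R$).} If $\Div(av^\circ)=0$, equation~\eqref{inc} has a global weak solution with initial data $v^\circ$, such that for all $t>0$
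\begin{equation}\label{smoothinc}
\|\omega^t\|_{L^\infty}\le\big((\alpha t)^{-1/2}+C\big)^2,\qquad\|v^t\|_{L^\infty}\le C(1+t^{-1/2}).
\end{equation}
\end{enumerate}
In cases (i) and (ii) we also have, for $0<t\le T<\infty$,
\begin{equation}\label{logen}
\|v^t\|_{L^2_\uloc}^2+\sup_x\int_t^T\!\!\int_{B(x)}\theta^2\le C_T\log(2+1/t).
\end{equation}
The constants depend only on $\alpha,\beta,\lambda$, on upper bounds for $\|(h,\Psi)\|_{W^{1,\infty}}$ and $\|v^\circ\|_\Y$, and on $T$ where indicated.
\end{theor}

When $\lambda=0$, equation~\eqref{com} reads $\partial_t(\Psi+v)=z\omega(\Psi+v)$. For locally integrable $\omega$ this is equivalent to
\begin{equation}\label{mild}
\Psi+v^t=e^{z\Theta^t}(\Psi+v^\circ),\qquad\Theta^t=\int_0^t\curl v^s\,ds.
\end{equation}
This form remains meaningful for measure-valued $\omega$, as long as $\Theta^t$ is a function.

\begin{theor}[Degenerate mixed-flow case]\label{deg}
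Let $\lambda=0$, $\alpha>0$, $\beta\ne0$ and $\Psi\in W^{1,\infty}(\R^2)$. Let $v^\circ\in\Y$ with $\curl v^\circ\in\Pc(\R^2)$, and assume that $\Div v^\circ$ is a measure with $\sup_x|\Div v^\circ|(B(x))<\infty$. Then there is $v\in C(\R^+;L^1_\loc)$ such that, for all $t\ge0$, we have $\curl v^t\in\Pc(\R^2)$, $\Theta^t\in L^1\cap L^2_\loc$, and~\eqref{mild} holds.
\end{theor}

\begin{rems}\label{rems}\leavevmode
\begin{enumerate}[(i)]
\item Every $\omega^\circ\in\Pc(\R^2)$ is the vorticity of an admissible $v^\circ$ in each statement. For~\eqref{com} take the Biot--Savart field, and for~\eqref{inc} use Lemma~\ref{BS}.
\item The rate $1/t$ is optimal. If $\omega^\circ=\delta_0$, the bound $|u|\lesssim t^{-1/2}$ confines $\omega^t$ to a ball of radius $C\sqrt t$ for $t\le1$. Hence $\|\omega^t\|_{L^\infty}\gtrsim1/t$.
\item If $\alpha>0$ and the data are as in~\cite[Theorem~1]{D}, the solutions of Theorem~\ref{main} lie in $L^\infty_\loc(\R^+;\bar v^\circ+L^2)$ and are weak solutions in the sense of~\cite{D}; see Section~\ref{finite}.
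\item One would like existence for all measures and all parameters, and we fall short of this in two places. For the lake equation, that is, \eqref{inc} with $\alpha=0$, we add nothing to~\cite{D}. For $\lambda=0$ we need $\alpha\beta\ne0$; the case $\lambda=\beta=0$ is solved in~\cite[Theorem~4]{D} for Lipschitz data. We make no claim of uniqueness, and we do not assert that the solutions of Theorem~\ref{deg} are limits of those of Theorem~\ref{main} as $\lambda\downarrow0$.
\end{enumerate}
\end{rems}

\subsection{Roadmap to the proof of the main results}

Section~\ref{prelim} collects elementary tools. Section~\ref{apriori} contains the estimates for~\eqref{com}. The energy is infinite at $t=0$, so the task is to show that it becomes finite at once, at the scale-invariant rate. For $\alpha=0$ the energy inequality only dissipates $\Div v$.

The first ingredient, Lemma~\ref{morawetz}, shows that this dissipation also prevents the vorticity from clustering. We test the equation against $\frac x{|x|}*\omega$, suitably regularized, and the nonlinear term then has a sign. The multiplier is borrowed from the interaction Morawetz inequality for Schr\"odinger equations~\cite{CKSTT}. The symmetrization is in the spirit of Schochet~\cite{Sch} and Melnikov~\cite{Me}.

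The second ingredient is Proposition~\ref{critical}. If $Z$ denotes the largest energy of $v^t$ in a ball of radius $\sqrt t$, we prove that $Z\lesssim\log Z$. This uses a splitting into low and high frequencies as in Nash~\cite{N} and Schonbek~\cite{Scho}, and a time weight $t^\gamma$ with $\gamma\simeq1/\log Z$. For $\alpha>0$, an entropy estimate then leads to a pointwise bound. Its last step is an ODE argument along characteristics, as in~\cite{LZ,D}.

Theorem~\ref{main} is deduced in Section~\ref{global}, and Theorem~\ref{deg} is proved in Section~\ref{degsec}. The reduction to a scalar equation used there was introduced for $\beta=0$ by Duerinckx and Fischer~\cite[Appendix~A]{D}. The compactness argument adapts Tartar's method~\cite{T} in the two-dimensional form of~\cite{TRB,KRT}; see also~\cite{P} for rough fluxes.

\subsubsection*{Notation}
We set $F^\bot=(-F_2,F_1)$, $B_r=B(0,r)$, $B(x)=B(x,1)$ and $\|f\|_{L^p_\uloc}=\sup_x\|f\|_{L^p(B(x))}$. Superscripts denote time. We fix $\eta\in C_c^\infty(B_2;[0,1])$ with $\eta=1$ on $B_1$, and set $\eta_R=\eta(\cdot/R)$. For a centre $x_0$ we set $\chi(x)=e^{-|x-x_0|}$ and $\|f\|_\chi^2=\int\chi|f|^2$; all estimates are uniform in $x_0$. In Sections~\ref{prelim} and~\ref{apriori}, unless otherwise stated, the constants in $\lesssim$ depend only on upper bounds for $\alpha$, $|\beta|$, $(\alpha+|\beta|)^{-1}$, $\lambda$, $\lambda^{-1}$ and $\|(h,\Psi)\|_{W^{1,\infty}}$.

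\section{Preliminary results}\label{prelim}

Fix a radial mollifier $\rho\ge0$ supported in $B_1\setminus B_{1/2}$, and set
\[G(x):=\frac x{2\pi|x|^2}\int_{|y|>|x|}\rho,\qquad\rho_r:=r^{-2}\rho(\cdot/r),\qquad G_r:=r^{-1}G(\cdot/r).\]
The field $G$ is a gradient, it is supported in $\overline{B_1}$, and $\Div G=\delta_0-\rho$. As $\triangle v=\nabla^\bot\omega+\nabla\theta$, every field $v$ satisfies
\begin{equation}\label{rep}
v=G_r^\bot*\omega+G_r*\theta+\rho_r*v.
\end{equation}
The map $f\mapsto G*f$ is bounded from $L^2$ to $H^1$. We also have $|G_r*\omega|\le U_r$, where
\[U_r(x):=\int_{B(x,r)}\frac{\omega(y)}{|x-y|}\,dy.\]
By Young's inequality, for $\omega\in\Pc(\R^2)$ and $r\le1$,
\begin{equation}\label{young}
\|U_1-U_r\|_{L^2}^2\le2\pi\log(1/r).
\end{equation}
Identity~\eqref{delort} and the oddness of $G$ give, for $c\in\mathbb C$, $\omega\in\Pc(\R^2)$ and Lipschitz test fields $f$,
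\begin{align}
\Big|\int\omega f\cdot cv\Big|&\lesssim|c|\int\big(|v|^2|\nabla f|+|\theta||v||f|\big),\label{weak1}\\
\Big|\int\omega f\cdot c(G*\omega)\Big|&\lesssim|c|\int\|\nabla f\|_{L^\infty(B(x))}\,\omega(x)\,dx.\label{weak2}
\end{align}

We call $(h,\Psi,v^\circ)$ \emph{regular data} if $h\in C_c^\infty$, $\Psi,v^\circ\in C_b^\infty$, $\omega^\circ\in\Pc\cap H^5$ and $\zeta^\circ\in H^5$, with $\zeta^\circ=0$ in the case~\eqref{inc}. The next statement is~\cite[Proposition~3.1, Lemmas~4.1(i) and~4.6]{D}, with reference field $\bar v^\circ=v^\circ$.

\begin{prop}[Local existence and continuation]\label{local}
Let $\lambda,\alpha>0$ and $\beta\in\R$. For regular data, each of~\eqref{inc} and~\eqref{com} has a solution $v\in L^\infty_\loc([0,T^*);v^\circ+H^6)$ with $\omega^t\in\Pc(\R^2)$. Moreover, either $T^*=\infty$, or $\omega$ is unbounded on $[0,T^*)\times\R^2$.
\end{prop}

For $0<r\le1$ and $t_0\ge0$, the \emph{zoom}
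\begin{equation}\label{zoom}
\tilde v(t,x):=r\,v(t_0+r^2t,x_0+rx)
\end{equation}
solves the same equation with coefficients $h(x_0+r\,\cdot)$ and $r\Psi(x_0+r\,\cdot)$. It preserves the mass of $\omega$. It increases neither the $W^{1,\infty}$ norms of the coefficients nor the $\Y$ norm of $v$. By a \emph{smooth solution} we mean a solution given by Proposition~\ref{local}, or a zoom of one.

The last lemma is an instance of Meyers' perturbation argument~\cite{Mey}. We write $K(x)=x^\bot/(2\pi|x|^2)$.

\begin{lem}[Weighted Biot--Savart law]\label{BS}
There is $p\in(1,2)$, depending only on an upper bound for $\|h\|_{L^\infty}$, with the following property. For every finite measure $\mu$, there is a unique $w=:K_a\mu$ in $L^p+L^{p'}$ with $\curl w=\mu$ and $\Div(aw)=0$. Moreover, $\|K_a\mu\|_{L^{2,\infty}}\lesssim|\mu|(\R^2)$.
\end{lem}

\begin{proof}
Let $\Pi:=\nabla\triangle^{-1}\Div$ and $m:=1-ae^{-\|h\|_{L^\infty}}$, so that $\|m\|_{L^\infty}\le1-e^{-2\|h\|_{L^\infty}}$. Harmonic fields in $L^p+L^{p'}$ vanish, so the system is equivalent to $w=K*\mu+\Pi(mw)$. By the Riesz--Thorin theorem, the norm of $\Pi$ on $L^q$ tends to $1$ as $q\to2$. For $p$ close to $2$, the map $w\mapsto\Pi(mw)$ is thus a strict contraction on $L^p$, on $L^{p'}$, and on their sum. By real interpolation, $(1-\Pi m)^{-1}$ is bounded on $L^{2,\infty}$. Finally, $\|K*\mu\|_{L^{2,\infty}}\lesssim|\mu|(\R^2)$.
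\end{proof}

\section{A priori estimates for the compressible model}\label{apriori}

In this section $v$ is a smooth solution of~\eqref{com} with $\lambda,\alpha>0$. Constants are uniform as $\alpha\downarrow0$ with $\beta\ne0$ fixed, except in Section~\ref{secsmooth}.

\subsection{Energy and Morawetz estimates}

We begin with a variant of~\cite[Lemma~4.1(ii)]{D}.

\begin{lem}[Local energy]\label{energy}
We have
\begin{equation}\label{en}
\frac d{dt}\|v\|_\chi^2+\lambda\|\theta\|_\chi^2+2\alpha\int\chi\omega|v|^2\lesssim\|v\|_\chi^2.
\end{equation}
\end{lem}

\begin{proof}
The equation gives
\[\frac12\frac d{dt}\|v\|_\chi^2=-\lambda\int(\theta+b\cdot v)(\chi\theta+\nabla\chi\cdot v)-\alpha\int\chi\omega|v|^2+\int\omega v\cdot\chi z\Psi.\]
By~\eqref{weak1}, the last term is at most $C\int\chi(|v|^2+|\theta||v|)$. We conclude by Young's inequality, as $|\nabla\chi|\le\chi$.
\end{proof}

\begin{lem}[Interaction Morawetz estimate]\label{morawetz}
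Let $v$ be defined on $[0,1]$, and let $Z\ge1\vee\|v^0\|_{L^2_\uloc}^2$. Then for $0<r\le\frac14$,
\begin{equation}\label{mor}
\int_0^1\!\!\int_{B(x_0)}\omega^t(B(y,r))^2\,\omega^t(y)\,dy\,dt\lesssim Z^{3/2}\,r\log^{1/2}(1/r).
\end{equation}
Consequently, for $0<\sigma<\frac12$ and $0<r\le1$,
\begin{equation}\label{morU}
\int_0^1\!\!\int_{B(x_0)}U_r^2\lesssim_\sigma Zr^\sigma.
\end{equation}
\end{lem}

\begin{proof}
Take $x_0=0$. Set $A:=1+\|v\|_{L^2(B_5)}$, $D:=\|\theta\|_{L^2(B_5)}$ and $\ell:=\log^{1/2}(1/r)$. Lemma~\ref{energy} gives
\begin{equation}\label{AD}
\sup_{[0,1]}A^2+\int_0^1D^2+\alpha\int_0^1\!\!\int_{B_4}\omega|v|\lesssim Z.
\end{equation}
With $\xi:=\eta_2$, we define
\[k(x):=(r^2+|x|^2)^{1/2},\qquad Y:=\nabla k*(\xi\omega),\qquad X:=\xi Y.\]
The function $k$ is convex, $\nabla^2k\ge\frac1{3r}\operatorname{Id}$ on $B_r$, $|\nabla k|\le1$, and $\|k\|_{H^2(B_8)}\lesssim\ell$. Hence $|Y|\le1$ and $\|\nabla X\|_{L^2}\lesssim\ell$. We estimate $J:=\int_0^1\int\omega v^\bot\cdot X$ in two ways.

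\step1 Upper bound: $|J|\lesssim\ell Z^{3/2}$.

Let $\varphi:=\xi\,(k*\Div(\xi v))$, which satisfies $\|\varphi\|_{W^{2,\infty}}\lesssim\ell(A+D)$. Using~\eqref{vort} and then~\eqref{weak1},
\[\Big|\int v\cdot\partial_tX\Big|=\Big|\int\varphi\,\partial_t\omega\Big|=\Big|\int\omega u\cdot\nabla\varphi\Big|\lesssim\ell A(A+D)^2.\]
Equation~\eqref{com} gives
\[\frac d{dt}\int v\cdot X=\beta\int\omega v^\bot\cdot X-\alpha\int\omega v\cdot X+\int\omega z\Psi\cdot X-\lambda\int(\theta+b\cdot v)\Div X+\int v\cdot\partial_tX.\]
We integrate in time. Since $|\int v\cdot X|\lesssim A$, estimate~\eqref{AD} yields $|\beta J|\lesssim\ell Z^{3/2}$. It also yields $\alpha|J|\lesssim Z$ directly. The claim follows by adding the two bounds.

\step2 Lower bound, and proof of~\eqref{mor}.

By~\eqref{rep}, $-v^\bot=G*\omega-(G*\theta+\rho*v)^\bot$. We have $\int\omega\xi|\rho*v|\lesssim A$, and
\[\int\omega\,\xi|G*\theta|=-\int v\cdot\nabla^\bot(\xi|G*\theta|)\lesssim AD.\]
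For the main term, we symmetrize and use $|G(x)||x|\lesssim1$:
\begin{align*}
\int\omega X\cdot G*\omega&=\frac12\iint G(x-x')\cdot(X(x)-X(x'))\,\omega(x)\omega(x')\\
&\ge\frac12\iiint G(x-x')\cdot\big(\nabla k(x-y)-\nabla k(x'-y)\big)\,(\xi\omega)(x)\,\omega(x')\,(\xi\omega)(y)-C.
\end{align*}
As $G(x-x')$ is a nonnegative multiple of $x-x'$ and $k$ is convex, the last integrand is nonnegative. If $y\in B_1$ and $x,x'\in B(y,r)$, then $\xi(x)=\xi(y)=1$ and $|x-x'|\le\frac12$. The scalar product is then at least $1/(6\pi r)$. So the left-hand side of~\eqref{mor} is at most $Cr(|J|+Z)$, and Step~1 gives~\eqref{mor}.

\step3 Proof of~\eqref{morU}.

By~\eqref{mor} and the Cauchy--Schwarz inequality,
\[\int_0^1\!\!\int_{B_2}\omega(B(y,s))\,\omega(y)\,dy\,dt\lesssim_\sigma Zs^\sigma\qquad\text{for all }s>0,\]
the case $s\ge\frac14$ being trivial. The convolution of $|\cdot|^{-1}\mathbf 1_{B_r}$ with itself is at most $C\log^+(4r/|\cdot|)$. Therefore
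\[\int_{B_1}U_r^2\lesssim\int_0^{4r}\!\!\int_{B_2}\omega(B(y,s))\,\omega(y)\,dy\,\frac{ds}s,\]
and~\eqref{morU} follows.
\end{proof}

\subsection{Scale-invariant energy bound}

\begin{prop}\label{critical}
Let $v$ be defined on $[0,1]$, with $\|v^\circ\|_\Y\le M$. For $0<t\le1$, with constants that also depend on $M$,
\begin{equation}\label{crit}
\int_{B(x_0,\sqrt t)}|v^t|^2\lesssim1,\qquad\|v^t\|_\chi^2+\int_t^1\|\theta^s\|_\chi^2\,ds\lesssim\log(e/t).
\end{equation}
\end{prop}

\begin{proof}
Set
\[Z:=e+\sup_{0<t\le1}\,\sup_x\int_{B(x,\sqrt t)}|v^t|^2,\]
which is finite since $v$ is bounded. The argument only uses $Z$ as an upper bound for this supremum. It therefore applies, with the same $Z$ and $M$, to every zoom of $v$ with $t_0=0$.

\step1 Energy of the vortices: for $0<\gamma\le\frac12$,
\begin{equation}\label{s1}
\gamma\int_0^1t^{\gamma-1}\|U_1^t\|_\chi^2\,dt\lesssim\log Z+\gamma^{-1}.
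\end{equation}

Let $s\le\frac12$. We apply~\eqref{morU} with $\sigma=\frac14$ to the zooms with $t_0=s$ and scale $\sqrt s$. Summing over a covering by balls of radius $\sqrt s$, we get
\[\frac1s\int_s^{2s}\|U_r^t\|_\chi^2\,dt\lesssim\frac Zs\Big(\frac r{\sqrt s}\Big)^{1/4}\qquad\text{for }r\le\sqrt s.\]
Choose $r=s^{9/2}Z^{-4}$. Together with~\eqref{young}, this gives $\frac1s\int_s^{2s}\|U_1^t\|_\chi^2\,dt\lesssim\log(Z/s)$. Summing over dyadic values of $s$ proves~\eqref{s1}.

\step2 Low frequencies at a point: with $\kappa(y):=e^{-2|y|}$,
\begin{equation}\label{s2}
|\rho*v^1(0)|^2\lesssim\Big(\int\kappa|v^\circ|\Big)^2+\int_0^1\bigg(\Big(\int\kappa\omega^s\Big)^2+\|b\|_{L^\infty}^2\int\kappa|v^s|^2+(\log Z)\,s^{1/2}\int\kappa|\theta^s|^2\bigg)ds.
\end{equation}

Let $N(t)$ be the supremum of $\int v^t\cdot f$ over Lipschitz fields $f$ with $|f|+|\nabla f|\le\kappa$. Then $\kappa|\rho*v^t|\lesssim N(t)$ pointwise. For such an $f$, equations~\eqref{com} and~\eqref{rep} give
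\[\frac d{dt}\int v\cdot f=-\lambda\int(\theta+b\cdot v)\Div f+\int\omega f\cdot z\big(\Psi+G^\bot*\omega+G*\theta+\rho*v\big).\]
By~\eqref{weak2}, the terms with $\Psi$ and $G^\bot*\omega$ are at most $C\int\kappa\omega$. The term with $\rho*v$ is at most $CN$, because $\omega$ has mass one. By Fubini's theorem, with $\chi$ centred at $0$,
\[\int\kappa\omega|G*\theta|\lesssim\int\kappa|\theta|U_1\le\|U_1\|_\chi\Big(\int\kappa\theta^2\Big)^{1/2}.\]
We integrate in time, take the supremum over $f$, and apply Gr\"onwall's inequality:
\[N(1)\lesssim\int\kappa|v^\circ|+\int_0^1\bigg(\int\kappa\omega+\|b\|_{L^\infty}\int\kappa|v|+(1+\|U_1\|_\chi)\Big(\int\kappa\theta^2\Big)^{1/2}\bigg)ds.\]
The claim follows from the Cauchy--Schwarz inequality and~\eqref{s1} with $\gamma=\frac12$.

\step3 Low frequencies in the mean: for $0<t\le1$ and $r:=\sqrt t$,
\begin{equation}\label{s3}
\|\rho_r*v^t\|_\chi^2\lesssim\log(e/t)+\int_0^t\|v^s\|_\chi^2\,ds+\log Z\int_0^t(s/t)^{1/2}\|\theta^s\|_\chi^2\,ds.
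\end{equation}

Let $\kappa_r:=r^{-2}\kappa(\cdot/r)$. We apply~\eqref{s2} to the zoom at scale $r$ around an arbitrary point; this replaces $\|b\|_{L^\infty}$ by $r\|b\|_{L^\infty}$. We obtain, pointwise,
\[|\rho_r*v^t|^2\lesssim(\kappa_r*|v^\circ|)^2+\int_0^t\Big((\kappa_r*\omega^s)^2+\kappa_r*|v^s|^2+(\log Z)(s/t)^{1/2}\kappa_r*|\theta^s|^2\Big)ds.\]
We integrate against $\chi$, using $\kappa_r*\chi\lesssim\chi$ and $\|\kappa_r*\omega^s\|_{L^2}^2\lesssim1/t$. It remains to treat the first term. The bounded part of $v^\circ$ contributes $O(1)$. The other part gives a function $F$ with $\|F\|_{L^{2,\infty}}\lesssim1$ and $\|F\|_{L^\infty}\lesssim1/r$. Hence $\|F\|_\chi^2\le\int\chi+\int_{\{F>1\}}F^2\lesssim\log(e/t)$.

\step4 Conclusion.

For $0<\gamma\le\frac14$, set $I_\gamma:=\gamma\int_0^1t^{\gamma-1}\|v^t\|_\chi^2\,dt<\infty$. Multiplying~\eqref{en} by $t^\gamma e^{-Ct}$ and integrating gives
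\begin{equation}\label{s4}
\sup_{0<t\le1}t^\gamma\|v^t\|_\chi^2+\int_0^1t^\gamma\|\theta^t\|_\chi^2\,dt\lesssim I_\gamma.
\end{equation}
On the other hand, \eqref{rep} with $r=\sqrt t$ gives
\[\|v^t\|_\chi^2\lesssim\|U_1^t\|_\chi^2+t\|\theta^t\|_\chi^2+\|\rho_r*v^t\|_\chi^2.\]
We multiply this by $\gamma t^{\gamma-1}$, integrate, and insert~\eqref{s1}, \eqref{s3} and~\eqref{s4}. The term $\log(e/t)$ contributes $1+\gamma^{-1}$. The terms $t\|\theta^t\|_\chi^2$ and $\int_0^t\|v^s\|_\chi^2\,ds$ contribute at most $C\gamma I_\gamma$. Since $s^{1/2}\int_s^1t^{\gamma-3/2}dt\le4s^\gamma$, the last term of~\eqref{s3} contributes at most $C\gamma I_\gamma\log Z$. Thus, for some $C_1\ge2$ independent of $\gamma$ and $Z$,
\[I_\gamma\le C_1(\log Z+\gamma^{-1})+C_1\gamma I_\gamma\log Z.\]
For $\gamma\le\gamma_0:=(2C_1\log Z)^{-1}$, we deduce $I_\gamma\lesssim\gamma^{-1}$. Taking $\gamma=\gamma_0$ in~\eqref{s4} gives $\|v^1\|_\chi^2\lesssim\log Z$.

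The same bound holds for every zoom with $t_0=0$. Hence $Z\lesssim\log Z$, and so $Z\lesssim1$. This is the first estimate in~\eqref{crit}. The second follows from~\eqref{s4} with $\gamma=\gamma_0/\log(e/t)$.
\end{proof}

\subsection{Pointwise estimates}\label{secsmooth}

\begin{lem}[Smoothing]\label{smoothing}
Let $v$ be defined on $[0,1]$, with $\|v^0\|_{L^2_\uloc}^2\le Z$. Then $\|(\omega^1,\theta^1,v^1)\|_{L^\infty}\lesssim1$, with a constant that also depends on $Z$ and $\alpha^{-1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{energy}, $\|v^t\|_\chi^2+\int_0^1\int\chi(\theta^2+\omega|v|^2)\lesssim1$ for $t\le1$.

\step1 Entropy estimate: $\int_{1/4}^1\big(\|v\|_{H^1(B(x_0,2))}^2+\|v\|_{L^4(B(x_0,2))}^4\big)\lesssim1$.

The function $f:=\omega\log(1+\omega)$ satisfies $\partial_tf+\Div(fu)=-\frac{\omega^2}{1+\omega}\Div u$. By~\eqref{vort},
\[\frac d{dt}\int\chi f+\alpha\|\omega\|_\chi^2\lesssim\int\chi\big(\omega(1+|\theta|)+f(1+|v|)\big).\]
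We use $f|v|\le\omega|v|^2+\omega\log^2(1+\omega)$ and $f+\omega\log^2(1+\omega)\le\e\omega^2+C_\e\omega$, and find
\[\frac d{dt}\int\chi f+\frac\alpha2\|\omega\|_\chi^2\lesssim1+\int\chi(\theta^2+\omega|v|^2).\]
Multiply by $t^2$ and integrate. As $tf\le\e t^2\omega^2+C_\e\omega$, we get $\int_0^1t^2\|\omega\|_\chi^2\lesssim1$. The claim follows from~\eqref{rep} and Ladyzhenskaya's inequality.

\step2 Uniform estimate: $\|\omega^t\|_{L^2_\uloc}+\|\zeta^t\|_{L^2_\uloc}\lesssim1$ for $\frac12\le t\le1$.

Equation~\eqref{com} gives
\begin{equation}\label{zeta}
\partial_t\zeta-\lambda\triangle\zeta=\Div g,\qquad g:=a\omega\,z(\Psi+v)-\lambda\zeta b.
\end{equation}
We work around $x_0=0$. From~\eqref{vort}, \eqref{zeta} and $|\theta|\lesssim|\zeta|+|v|$,
\begin{align*}
\frac d{dt}\int\eta^2\omega^2+\alpha\int\eta^2\omega^3&\lesssim\int\eta^2\omega^2(|\zeta|+|v|^2)+\int_{B_2}\omega^2,\\
\frac d{dt}\int\eta^2\zeta^2+\lambda\int|\nabla(\eta\zeta)|^2&\lesssim\int\eta^2\omega^2|v|^2+\int_{B_2}(\omega^2+\zeta^2).
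\end{align*}
By Young's inequality, $y:=\int\eta^2(\omega^2+\zeta^2)$ satisfies
\[y'+\lambda\|\nabla(\eta\zeta)\|_{L^2}^2\lesssim\int\eta^2(|\zeta|^3+|v|^6)+\int_{B_2}(\omega^2+\zeta^2).\]
Ladyzhenskaya's inequality, the embedding $\dot W^{1,1}\subset L^2$, and the bound $\|\nabla(\eta v)\|_{L^2}^2\lesssim1+y$ give
\begin{gather*}
\int\eta^2|\zeta|^3\le\|\zeta\|_{L^2(B_2)}\|\eta\zeta\|_{L^4}^2\lesssim\|\zeta\|_{L^2(B_2)}\,y^{1/2}\|\nabla(\eta\zeta)\|_{L^2},\\
\int\eta^2|v|^6\lesssim\|\nabla(\eta|v|^3)\|_{L^1}^2\lesssim\|v\|_{L^4(B_2)}^4(1+y).
\end{gather*}
Hence $y'\le m(t)(1+y)$, where $\int_{1/4}^1(m+y)\lesssim1$ by Step~1. We conclude by Gr\"onwall's inequality, started at a time in $[\frac14,\frac12]$ where $y\lesssim1$.

\step3 Conclusion.

For $t\in[\frac12,1]$, write $\tau:=t-\frac12$ and $L:=1+\sup_\tau\tau\|(\omega^t,\zeta^t)\|_{L^\infty}<\infty$. By Step~2 and the Sobolev embedding, $\|v\|_{L^{12}_\uloc}\lesssim1$. By interpolation, $\|(\omega,\zeta)\|_{L^4_\uloc}\lesssim(L/\tau)^{1/2}$. Using~\eqref{rep} for $v$ and H\"older's inequality for $g$, we deduce
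\[\|v\|_{L^\infty}+\|g\|_{L^3_\uloc}\lesssim(L/\tau)^{1/2}.\]
Duhamel's formula for~\eqref{zeta} then yields
\[\|\zeta\|_{L^\infty}\lesssim\tau^{-1/2}+\int_0^\tau(\tau-s)^{-5/6}(L/s)^{1/2}\,ds\lesssim(L/\tau)^{1/2},\]
and the same bound holds for $\theta$. Along the characteristics of $u$, we thus have
\[\dot\omega=-\omega\Div u\le-\tfrac\alpha2\omega^2+CL/\tau.\]
For $C'$ large, $C'L^{1/2}/\tau$ is a supersolution of this inequality, so $\tau\omega\lesssim L^{1/2}$. Therefore $L\lesssim L^{1/2}$, and $L\lesssim1$.
\end{proof}

\begin{cor}[Global smooth solutions]\label{globsmooth}
For $\lambda,\alpha>0$, $\beta\in\R$ and regular data, the solution of~\eqref{com} is global. It satisfies~\eqref{smooth} and~\eqref{logen}. The constant in~\eqref{logen} is uniform as $\alpha\downarrow0$ with $\beta\ne0$ fixed.
\end{cor}

\begin{proof}
Suppose that $T^*<\infty$. By Lemma~\ref{energy}, $\|v^t\|_{L^2_\uloc}$ is bounded on $[0,T^*)$. Lemma~\ref{smoothing}, applied to zooms at a fixed scale, then bounds $\omega$ up to $T^*$. This contradicts Proposition~\ref{local}.

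Estimate~\eqref{logen} follows from~\eqref{crit} and Lemma~\ref{energy}. For $t\le1$, the first bound in~\eqref{crit} allows us to apply Lemma~\ref{smoothing} to the zoom with $t_0=r^2=t/2$, which gives~\eqref{smooth}. For $t\ge1$, we use~\eqref{logen} and the zoom with $t_0=t-\frac12$ and $r^2=\frac12$.
\end{proof}

\section{Global existence}\label{global}

In this section, constants may depend on the data, but not on the approximation parameter $n$. We set
\[h_n:=\rho_{1/n}*(\eta_nh),\qquad a_n:=e^{h_n},\qquad\Psi_n:=\rho_{1/n}*\Psi.\]
These are bounded in $W^{1,\infty}$ and converge locally uniformly, and $\nabla h_n\to\nabla h$ almost everywhere.

\subsection{The compressible model}

\begin{proof}[Proof of Theorem~\ref{main}(i)--(ii)]
We split the proof into three steps.

\step1 Approximation.

Write $v^\circ=K*\omega^\circ+\nabla\phi$, with $\nabla\phi\in\Y$ and $\rho*\phi(0)=0$. The function $\rho*\phi$ is Lipschitz, and $\phi-\rho*\phi=\sum_iG_i*\partial_i\phi\in\Y$. So $\phi\nabla\eta_n$ is bounded in $\Y$, and so is
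\[v_n^\circ:=\rho_{1/n}*\big(K*\omega^\circ+\nabla(\eta_n\phi)\big).\]
This field equals $\rho_{1/n}*v^\circ$ on $B_{n-1}$. Its curl is $\rho_{1/n}*\omega^\circ$, and $\Div(a_nv_n^\circ)\in C_c^\infty$. Thus $(h_n,\Psi_n,v_n^\circ)$ are regular data. Let $v_n$ be the global solution given by Corollary~\ref{globsmooth}, with $\alpha$ replaced by $1/n$ in case~(ii).

\step2 Compactness.

Summing~\eqref{logen} over dyadic time intervals gives, for $\tau\le1$,
\begin{equation}\label{near0}
\int_0^\tau\!\!\int_{B(x)}\big(|v_n|^2+|\theta_n|(1+|v_n|)\big)\lesssim\tau^{1/2}\log(e/\tau).
\end{equation}
By~\eqref{com}, \eqref{weak1}, \eqref{logen} and~\eqref{near0}, the functions $t\mapsto\int v_n^t\cdot f$ are locally equicontinuous on $\R^+$ for each $f\in C_c^\infty$. Along a subsequence, $v_n^t\to v^t$ in distributions for every $t\ge0$. The limit is weakly continuous in time, and $v^0=v^\circ$.

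For $0<\tau<T$ and $\sigma<\frac12$, the estimates~\eqref{rep}, \eqref{morU} and~\eqref{logen} give
\[\int_\tau^T\!\!\int_{B(x)}|v_n-\rho_r*v_n|^2\lesssim_{\tau,T,\sigma}r^\sigma\qquad\text{for }0<r\le1.\]
For fixed $r$, the fields $\rho_r*v_n$ converge pointwise and are bounded on $[\tau,T]\times\R^2$. Hence $v_n\to v$ strongly in $L^2_\loc((0,\infty)\times\R^2)$. The last estimate passes to the limit and gives $v\in L^2_\loc((0,\infty);H^s_\loc)$ for $s<\frac14$.

Moreover, $\theta_n\rightharpoonup\theta$ in $L^2_\loc((0,\infty)\times\R^2)$. So $S_{v_n}\to S_v$ and $\theta_nv_n\to\theta v$ in distributions for positive times, while~\eqref{near0} controls small times. We may thus pass to the limit in the very weak formulation, and in~\eqref{logen}. In case~(i), the limit also satisfies~\eqref{smooth}. Then $v^t\in H^1_\loc$ and $\|\omega^tv^t\|_{L^1}\lesssim_Tt^{-1/2}$, so~\eqref{delort} shows that $v$ solves the weak formulation.

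\step3 Conservation of mass.

Each $\omega^t$ is nonnegative, with mass at most one. Fix $0<\tau<T$; constants now depend on $\tau$ and $T$. For $R=2^j\ge4$, set
\[A_R:=B_{2R+1}\setminus B_{R-1},\qquad m_j:=\int_\tau^T\omega_n^t(B_{4R}\setminus B_{R/2})\,dt.\]
We test~\eqref{vort} against $\eta_R$ and use~\eqref{rep}, \eqref{weak2} and~\eqref{logen}. With $U_r$ formed from $\omega_n$,
\[\int_\tau^T\Big|\frac d{dt}\int\eta_R\omega_n\Big|\lesssim\frac1R+\frac1R\int_\tau^T\!\!\int_{A_R}|\theta_n|U_1\lesssim\frac1R+\Big(\int_\tau^T\!\!\int_{A_R}U_1^2\Big)^{1/2}.\]
Split $U_1=U_r+(U_1-U_r)$ with $r=R^{-12}$. By~\eqref{morU} with $\sigma=\frac14$, and Young's inequality as in~\eqref{young}, the last integral is at most $C(R^{-1}+jm_j)$. Since $\sum_jm_j\le3T$, for all $n$ and $J\ge2$ there is $j\in[J,J^2]$ with $jm_j\lesssim1/\log J$. Therefore
\[\omega_n^T(B_{2^{J^2+1}})\ge\omega_n^\tau(B_{2^J})-C(\log J)^{-1/2}.\]
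Letting $n\uparrow\infty$ and then $J\uparrow\infty$ gives $\omega^T(\R^2)\ge\omega^\tau(\R^2)$. By weak continuity at $t=0$, the right-hand side tends to $1$ as $\tau\downarrow0$.
\end{proof}

\subsection{The incompressible model}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
We split the proof into three steps.

\step1 Approximation.

The field $v_\infty:=v^\circ-K_a\omega^\circ$ lies in $L^p_\uloc$, with $\curl v_\infty=0$ and $\Div v_\infty=-b\cdot v_\infty$. By~\eqref{rep}, $v_\infty=-G*(b\cdot v_\infty)+\rho*v_\infty$. Two applications of Young's inequality show that $v_\infty$ is bounded and continuous. So $\Psi':=\Psi+v_\infty$ is bounded and continuous, with bounded divergence and curl.

Set $w_n^\circ:=K_{a_n}(\rho_{1/n}*\omega^\circ)$. This field is bounded by the same argument, and it lies in $C_b^\infty$ by interior elliptic regularity. Let $w_n$ be the solution of~\eqref{inc} with regular data $(h_n,\rho_{1/n}*\Psi',w_n^\circ)$, and let $\omega_n:=\curl w_n$. Since $w_n^t-w_n^\circ\in L^2$, Lemma~\ref{BS} gives $w_n^t=K_{a_n}\omega_n^t$. In particular, $\|w_n^t\|_{L^{2,\infty}}\lesssim1$.

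\step2 Pointwise estimates.

Let $y(t):=\|\omega_n^t\|_{L^\infty}$. As $\omega_n$ has mass one, $|G_r*\omega_n|\lesssim y^{1/2}$. By~\eqref{rep},
\[\|w_n\|_{L^\infty}\le Cy^{1/2}+Cr\|w_n\|_{L^\infty}+C/r.\]
Choosing $r$ small gives $\|w_n\|_{L^\infty}\lesssim1+y^{1/2}$. We evaluate~\eqref{vort} at a maximum point of $\omega_n^t$, and use $|\Div w_n|\lesssim|w_n|$. This yields
\[y'\le-\alpha y^2+C_0y(1+y^{1/2})\qquad\text{almost everywhere}.\]
The function $((\alpha t)^{-1/2}+C)^2$ is a supersolution if $C\ge1\vee(2C_0/\alpha)$. Hence $w_n$ satisfies~\eqref{smoothinc}, and it is global by Proposition~\ref{local}.

\step3 Passing to the limit.

The measures $\omega_n^t$ are transported with speed at most $C(1+t^{-1/2})$. So, along a subsequence, they converge narrowly for every $t$ to a narrowly continuous curve $\omega^t\in\Pc(\R^2)$. For $t>0$, the fields $w_n^t$ are bounded, with bounded divergence and curl. They are thus precompact for local uniform convergence, and Lemma~\ref{BS} identifies the limit as $K_a\omega^t$. The same lemma shows that $t\mapsto K_a\omega^t$ is weakly continuous on $\R^+$. The fluxes in~\eqref{vort} are bounded in $L^1(\R^2)$ by $C(1+t^{-1/2})$, so we may pass to the limit. The field $v:=K_a\omega+v_\infty$ is the desired solution.
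\end{proof}

\subsection{Data of finite energy}\label{finite}

We justify Remark~\ref{rems}(iii). Let $\alpha>0$ and $v^\circ\in\bar v^\circ+L^2$, with $\bar v^\circ$ as in~\cite[Theorem~1]{D}. In particular, $\bar v^\circ\in W^{1,\infty}$ and $\bar\omega^\circ:=\curl\bar v^\circ\in\Pc\cap L^\infty$. The field $a\bar v^\circ$ has square-integrable divergence, which vanishes in the case~\eqref{inc}.

For~\eqref{com}, let $\delta_n:=v_n-\bar v^\circ$ and $\chi_R(x):=e^{-|x|/R}$ with $R\ge1$. Testing the equation against $\chi_Ra_n\delta_n$ gives
\[\frac d{dt}\int\chi_Ra_n|\delta_n|^2+\frac1C\int\chi_R(\zeta_n^2+\omega_n|\delta_n|^2)\lesssim1+\int\chi_R\big(|\Div(a_n\bar v^\circ)|^2+|\delta_n|^2\big).\]
For fixed $R$ we have $\int\chi_R|v_n^\circ-v^\circ|^2\to0$, since $v_n^\circ=\rho_{1/n}*v^\circ$ on $B_{n-1}$ and $|v_n^\circ|\lesssim n$. We apply Gr\"onwall's inequality, and let $n\uparrow\infty$ and then $R\uparrow\infty$. On every interval $[0,T]$, this gives $v-\bar v^\circ\in L^\infty_tL^2$, $\zeta\in L^2_tL^2$ and $\omega|v|^2\in L^1_tL^1$.

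For~\eqref{inc}, we use the relative energy estimate of~\cite[Lemma~4.1(iii)]{D} with reference field $\bar w_n:=K_{a_n}(\rho_{1/n}*\bar\omega^\circ)$. It bounds $\|w_n^t-\bar w_n\|_{L^2}^2+\int_0^t\int\omega_n|w_n-\bar w_n|^2$ by $C(t+\|w_n^\circ-\bar w_n\|_{L^2}^2)$. Here $C$ depends on the forcing and on $\bar w_n$ only through their $L^\infty$ norms, which are bounded. We also have $\|w_n^\circ-\bar w_n\|_{L^2}\lesssim\|\omega^\circ-\bar\omega^\circ\|_{\dot H^{-1}}<\infty$. As $v^t-\bar v^\circ=K_a(\omega^t-\bar\omega^\circ)$, the claim follows in the limit.

\section{Degenerate mixed-flow case}\label{degsec}

With $W:=\Psi+v^\circ$, the system~\eqref{mild} is the scalar conservation law
\[\partial_t\Theta=\curl(e^{z\Theta}W-\Psi),\qquad\Theta^0=0.\]
For $\beta\ne0$, the flux describes a spiral as $\Theta$ varies. This provides compactness in both space directions.

\begin{proof}[Proof of Theorem~\ref{deg}]
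We split the proof into five steps. Constants depend on the data.

\step1 Approximation.

Set $\e:=1/n$, $W_n:=\rho_{1/n}*W$ and $\Psi_n:=\rho_{1/n}*\Psi$. We solve
\[\partial_t\Theta_n=\curl(e^{z\Theta_n}W_n-\Psi_n)+\e\triangle\Theta_n,\qquad\Theta_n^0=0,\]
after modifying $k\mapsto e^{zk}$ for $k<-1$ so that it lies in $C_b^\infty(\R)$. The flux is then in $C_b^\infty$, and Duhamel's formula gives a global smooth solution. The derivative $q_n:=\partial_t\Theta_n$ solves a linear Fokker--Planck equation with smooth bounded drift and initial data $\rho_{1/n}*\omega^\circ$. So $q_n^t\in\Pc(\R^2)$. In particular $\Theta_n\ge0$, so that the modification plays no role, and
\begin{equation}\label{lip}
\|\Theta_n^t-\Theta_n^s\|_{L^1}=|t-s|.
\end{equation}
As $W_n$ is bounded in $L^1+L^\infty$, the drift satisfies
\[\int_0^t\!\!\int q_n|e^{z\Theta_n}W_n|\le\int(\Theta_n^t\wedge\alpha^{-1})|W_n|\lesssim1+t.\]
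Testing the equation for $q_n$ against $\eta_R$ therefore shows that $(q_n^t)_n$ is tight for each $t$.

\step2 Entropy identity.

For $c\in\mathbb C$ we have $\curl(cW)=(\Re c)\curl W+(\Im c)\Div W$. Let $\phi$ be a smooth real function. Let $Q$ satisfy $Q'(k)=z\phi(k)e^{zk}$, and set $E(k):=\phi(k)e^{zk}-Q(k)$. With all these functions evaluated at $\Theta_n$, the chain rule gives
\begin{equation}\label{entropy}
\phi\,(q_n+\curl\Psi_n)+\e\phi'|\nabla\Theta_n|^2=\curl(QW_n)+\e\Div(\phi\nabla\Theta_n)+(\Re E)\curl W_n+(\Im E)\Div W_n.
\end{equation}
Take $\phi(k)=k$. Then $Q$ and $E$ are bounded on $\R^+$, because $\alpha>0$. Testing against $\chi$ yields
\[\frac d{dt}\|\Theta_n\|_\chi^2+\e\|\nabla\Theta_n\|_\chi^2\lesssim1+t+\e\|\Theta_n\|_\chi^2.\]
The first term is nonnegative, since $\Theta_n,q_n\ge0$. Hence, for every $t\le T$,
\begin{equation}\label{degb}
\|\Theta_n^t\|_\chi^2+\e\|\nabla\Theta_n^t\|_\chi^2\lesssim_T1.
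\end{equation}
We extract a subsequence such that, for every rational $t$, the sequence $\Theta_n^t$ generates a Young measure $(\nu_x)_x$ on $\R^+$. Fix such a $t$.

\step3 Commutation relation. Let $Q_1,Q_2$ be associated as above with $\phi_1,\phi_2\in C_c^\infty(\R)$, and write $c\wedge c':=\Im(\bar cc')$. For almost every $x$ with $W(x)\ne0$, and all such $Q_1,Q_2$,
\begin{equation}\label{comm}
\langle\nu_x,Q_1\wedge Q_2\rangle=\langle\nu_x,Q_1\rangle\wedge\langle\nu_x,Q_2\rangle.
\end{equation}

By~\eqref{entropy}, $\curl(Q_i(\Theta_n)W_n)=f_{n,i}+\Div e_{n,i}$, where
\[|e_{n,i}|\lesssim_{Q_i}\e|\nabla\Theta_n|,\qquad|f_{n,i}|\lesssim_{Q_i}\mu_n:=1+q_n+\e|\nabla\Theta_n|^2+|\curl W_n|+|\Div W_n|.\]
By~\eqref{degb}, $e_{n,i}\to0$ in $L^2_\loc$, and $\mu_n$ converges along a subsequence to a locally finite measure $\mu$.

Since $W$ need not be locally square-integrable, we zoom in before using the div-curl lemma. Almost every $x$ satisfies $\mu(B(x,s))=O(s^2)$ as $s\downarrow0$, is an $L^{3/2}$-Lebesgue point of $W$, and is a Lebesgue point of $\langle\nu_\cdot,F\rangle$ for all $F\in C_0(\R^+)$. At such a point, choose $s_j\downarrow0$ and then $n_j\uparrow\infty$ fast enough. The functions $\vartheta_j:=\Theta_{n_j}(x+s_j\,\cdot)$ then generate the constant Young measure $\nu_x$ on $B_1$. In addition,
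\begin{gather*}
s_j^{-1}\mu_{n_j}(B(x,s_j))\to0,\qquad n_j^{-1}(\nabla\Theta_{n_j})(x+s_j\,\cdot)\to0\ \text{ in }L^2(B_1),\\
W_{n_j}(x+s_j\,\cdot)\to W(x)\ \text{ in }L^{3/2}(B_1).
\end{gather*}
It follows that $\curl(Q_i(\vartheta_j)W(x))\to0$ in $W^{-1,3/2}(B_1)$. This sequence is bounded in $W^{-1,\infty}$, so it tends to zero in $H^{-1}_\loc(B_1)$. By the div-curl lemma~\cite{T}, the wedge product of the two bounded fields $Q_i(\vartheta_j)W(x)$ passes to the weak limit. This product equals $|W(x)|^2(Q_1\wedge Q_2)(\vartheta_j)$, which proves~\eqref{comm}.

\step4 A probability measure $\nu$ satisfying~\eqref{comm} is a Dirac mass.

Suppose not, and let $I$ be the interior of the convex hull of its support. Take $\phi_1,\phi_2\in C_c^\infty(I)$, with the support of $\phi_1$ to the left of that of $\phi_2$. Set
\[Q_1(k):=-\int_k^\infty z\phi_1(l)e^{zl}\,dl,\qquad Q_2(k):=\int_0^kz\phi_2(l)e^{zl}\,dl.\]
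These functions have disjoint supports, so~\eqref{comm} reads
\[\iint\phi_1(l)\phi_2(l')\,\nu([0,l))\,\nu((l',\infty))\,e^{-\alpha(l+l')}\sin(\beta(l'-l))\,dl\,dl'=0.\]
Choose $\phi_1,\phi_2\ge0$ nonzero and supported in a common interval of length less than $\pi/|\beta|$. The integrand then has a constant sign and does not vanish identically, which is a contradiction.

\step5 Conclusion.

Let $\Theta^t$ be the weak $L^2_\loc$ limit of $\Theta_n^t$. By Steps~3 and~4, the convergence is strong in $L^1_\loc$ on the set $\{W\ne0\}$. By~\eqref{lip}, both statements extend from rational times to all times. Hence
\[v_n^t:=e^{z\Theta_n^t}W_n-\Psi_n\longrightarrow v^t:=e^{z\Theta^t}W-\Psi\qquad\text{in }L^1_\loc.\]
By~\eqref{lip} and dominated convergence, $v\in C(\R^+;L^1_\loc)$. We have $q_n^t=\curl v_n^t+\e\triangle\Theta_n^t$, and the last term tends to zero in distributions. By tightness, $q_n^t$ converges narrowly to $\curl v^t$, which is thus a probability measure. Passing to the limit in $\Theta_n^t=\int_0^tq_n^s\,ds$ gives~\eqref{mild}.
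\end{proof}

\end{document}
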